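\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{discussion}[equation]{Discussion}

\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakb}{\mathfrak b}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\adj}{adj}

\begin{document}

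\title[Rossi's bound in positive characteristic]
{On a bound of Rossi for reduction numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(R,\frakm,\Bbbk)$ be a $d$-dimensional Cohen-Macaulay local ring that
contains a field, $I$ an $\frakm$-primary ideal and $Q$ a minimal reduction
of $I$. Put $\rho(I)=e_1(I)-e_0(I)+\length_R(R/I)$. Rossi's conjecture, that
$r_Q(I)\le\rho(I)+1$, was recently proved by S.~Kumashiro in characteristic
zero and in characteristic $p>\rho(I)$. We study the remaining
characteristics. Firstly, we determine when the bound extends to equimultiple
ideals with Cohen-Macaulay quotient: it does under Kumashiro's hypothesis,
and it fails, for every prime $p$, for an ideal with $\rho(I)=p$. Secondly,
we show that $\frakm$-primary ideals behave better: in every characteristic,
$(a,b)^{\rho(I)}I^2\subseteq QI^{\rho(I)+1}$ for all $a,b\in I$. This proves
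the conjecture, with no condition on the characteristic of the field, for
ideals with at most $d+2$ generators and for the maximal ideal when the
multiplicity exceeds the embedding codimension by at most three. It also
proves the conjecture whenever $\rho(I)\le 2p-2$.
\end{abstract}

\maketitle

\section{Results}
\label{sec:results}

Let $(R,\frakm,\Bbbk)$ be a Noetherian local ring with infinite residue field,
$I$ an $R$-ideal and $Q$ a minimal reduction of $I$. The \emph{reduction
number} $r_Q(I)$ is the least $n$ such that $I^{n+1}=QI^n$. It is the largest
degree of a minimal generator of the Rees ring $R[It]$ over $R[Qt]$, and much
work has gone into bounding it by multiplicities and Hilbert coefficients.
W.~V.~Vasconcelos~\cite{Vas96} obtained bounds of this kind for graded algebras
in characteristic zero from the Cayley-Hamilton theorem.

Suppose that $R$ is Cohen-Macaulay of dimension $d\ge1$ and that $I$ is
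$\frakm$-primary. The \emph{Hilbert coefficients} $e_i(I)$ are defined by
\[
\length_R(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i}
\quad\text{for } n\gg0 .
\]
Put $\rho(I):=e_1(I)-e_0(I)+\length_R(R/I)$.
M.~E.~Rossi~\cite[Corollary~1.5]{Ros00} proved that
\begin{equation}
\label{eq:rossi}
r_Q(I)\le\rho(I)+1
\end{equation}
if $d\le2$; the assertion that this holds for every $d$ is known as
\emph{Rossi's conjecture}. The case $\rho(I)=0$ is due to
C.~Huneke~\cite{Hun87} and A.~Ooishi~\cite{Ooi87}, and the case $\rho(I)=1$ to
S.~Goto, K.~Nishida and K.~Ozeki~\cite{GNO08}; further cases are listed
in~\cite[Section~1]{Kum26}. For rings with a coefficient field,
S.~Kumashiro~\cite[Proposition~3.2]{Kum26} recently showed that
\begin{equation}
\label{eq:kumashiro}
a^{\rho(I)}I^2\subseteq QI^{\rho(I)+1}\quad\text{for every } a\in I .
\end{equation}
If $n!$ is a unit, then $I^n$ is generated by $n$th powers. Hence the
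conjecture holds for such rings in characteristic zero and in characteristic
$p>\rho(I)$~\cite[Theorem~3.4]{Kum26}. We are concerned with what happens when
$p\le\rho(I)$.

The question makes sense for a larger class of ideals. Say that $I$ is
\emph{equimultiple} if it has height $g\ge1$ and its minimal reductions are
generated by $g$ elements. For such an ideal put
\[
\rho(I):=\sum_{\frakp\in\Min(I)}\rho(IR_\frakp)\,e(R/\frakp),
\]
where $e(-)$ denotes multiplicity. This agrees with the earlier definition
when $I$ is $\frakm$-primary. Our first result says that, for equimultiple
ideals with Cohen-Macaulay quotient, the condition $p>\rho(I)$ is exactly what
is needed.

\begin{theorem}
\label{thm:equimultiple}
Let $\Bbbk$ be an infinite field and $s$ a positive integer.
\begin{enumerate}
\item \label{enum:holds}
Suppose that $s!\ne0$ in $\Bbbk$. Let $R$ be a Cohen-Macaulay local ring that
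contains a field and has residue field $\Bbbk$. Let $I$ be an equimultiple
ideal such that $R/I$ is Cohen-Macaulay and $\rho(I)\le s$.
Then~\eqref{eq:rossi} holds for every minimal reduction $Q$ of $I$.

\item \label{enum:fails}
Suppose that $s!=0$ in $\Bbbk$. Then there exist a complete Cohen-Macaulay
local $\Bbbk$-algebra $R$ with residue field $\Bbbk$ and an ideal $I$ of
height one with a principal reduction $Q$, such that $R/I$ is Cohen-Macaulay,
$R/\sqrt I$ is regular,
\[
\rho(I)\le s\qquad\text{and}\qquad r_Q(I)\ge s+2 .
\]
\end{enumerate}
\end{theorem}

Part~\eqref{enum:holds} is Kumashiro's argument, carried out over a power
series ring in place of a field; the new assertion is~\eqref{enum:fails}.
Taking $s=p$ and comparing the two parts, we get, in every characteristic
$p>0$, an ideal with $\rho(I)=p$ that violates~\eqref{eq:rossi}.

These examples are not $\frakm$-primary, and this is unavoidable. Our second
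result extends~\eqref{eq:kumashiro} from one element to two, in every
characteristic.

\begin{theorem}
\label{thm:binary}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\ge1$ that contains a
field and has infinite residue field. Let $I$ be an $\frakm$-primary ideal and
$Q$ a minimal reduction of $I$. Then
\[
(a,b)^{\rho(I)}I^2\subseteq QI^{\rho(I)+1}\quad\text{for all } a,b\in I .
\]
\end{theorem}

Write $\mu(-)$ for the minimal number of generators.

\begin{corollary}
\label{cor:rossi}
In the situation of Theorem~\ref{thm:binary}, Rossi's
inequality~\eqref{eq:rossi} holds in each of the following cases:
\begin{enumerate}
\item \label{enum:twogens}
$\mu(I^j/QI^{j-1})\le2$ for some $j$ with $1\le j\le\rho(I)+1$;
\item \label{enum:deviation}
$\mu(I)\le d+2$;
\item \label{enum:maximal}
$I=\frakm$ and $e(R)\le\mu(\frakm)-d+3$;
\item \label{enum:twop}
$R$ has characteristic $p>0$ and $\rho(I)\le2p-2$.
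\end{enumerate}
\end{corollary}

Case~\eqref{enum:twop} doubles the range $\rho(I)\le p-1$
of~\cite[Theorem~3.4]{Kum26}, and includes all $\frakm$-primary ideals with
$\rho(I)=2$. We have not been able to prove or disprove the conjecture for
arbitrary $\frakm$-primary ideals in positive characteristic;
Remark~\ref{rmk:open} describes what is left. Rings that do not contain a
field are not considered here.

We indicate how the results are obtained. The Sally module of $I$, introduced
by Vasconcelos~\cite{Vas94}, is torsion-free of rank $\rho(I)$ over a
polynomial ring generated by $Qt$. Following Kumashiro, one lets $a\in I$ act
on it by means of a section, and applies the Cayley-Hamilton theorem. Only the
leading term of the characteristic polynomial survives modulo $Q$. To prove
Theorem~\ref{thm:binary}, we move $Q$ infinitesimally in the direction of $b$,
which brings the other terms into play one after another. We make their
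coefficients non-zero by changing the section; this is the rank-one feedback
used for pole placement in linear control theory. The examples of
Theorem~\ref{thm:equimultiple}\eqref{enum:fails} come from a family of finite
algebras in which $s$ points can be permuted freely. A monic relation of the
predicted degree would have to be an average over all the orderings of these
points, and no such average exists when $s!=0$.

Section~\ref{sec:prelims} recalls what we need about Sally modules.
Section~\ref{sec:algebra}, which is independent of it, constructs the family
of finite algebras. The theorems and the corollary are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:further} discusses their scope.

\section{Preliminaries}
\label{sec:prelims}

Let $R$ be Cohen-Macaulay, $I$ equimultiple of height $g$, and
$Q=(x_1,\ldots,x_g)$ a reduction of $I$. Put $h=\dim R-g$. The \emph{Sally
module} of $I$ with respect to $Q$ is
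\[
S=\bigoplus_{n\ge1}S_n,\qquad S_n=I^{n+1}/Q^nI .
\]
Since $x_1,\ldots,x_g$ is a regular sequence, $\bigoplus_nQ^n/Q^{n+1}$ is a
polynomial ring in $g$ variables over $R/Q$~\cite[Theorem~1.1.8]{BH}. If $h=0$,
this gives
\[
\length_R(R/Q^nI)=e_0(I)\binom{n+g-1}{g}+\length_R(R/I)\binom{n+g-1}{g-1},
\]
so $\length_R(S_n)/\binom{n+g-1}{g-1}$ tends to $\rho(I)$. For arbitrary $h$,
apply this at the minimal primes of $I$, all of which have dimension $h$. The
associativity formula then gives
\begin{equation}
\label{eq:limit}
\rho(I)=\lim_{n\to\infty}e^{(h)}(S_n)\Big/\binom{n+g-1}{g-1},
\end{equation}
where $e^{(h)}(-)$ is the $h$-dimensional multiplicity with respect to
$\frakm$. In particular $\rho(I)$ does not change under completion. Neither do
the other hypotheses and the conclusions of
Theorems~\ref{thm:equimultiple}\eqref{enum:holds} and~\ref{thm:binary}, so we
may prove them in the following setting.

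\begin{notation}
\label{not:setup}
The ring $R$ is complete and Cohen-Macaulay, with an infinite coefficient
field $\Bbbk$ and a system of parameters $x_1,\ldots,x_g,z_1,\ldots,z_h$, where
$g\ge1$. The ideal $Q=(x_1,\ldots,x_g)$ is a reduction of $I$, and $R/I$ is
Cohen-Macaulay. Put $D=\Bbbk[[z_1,\ldots,z_h]]$; then $R/Q$ and $R/I$ are
finite free $D$-modules. The standard graded polynomial ring
$P=D[T_1,\ldots,T_g]$ acts on $R[t]$ through $T_i\mapsto x_it$. Put
\[
L=\bigoplus_{n\ge0}R/Q^nI,
\]
and let $\pi:R[t]\to L$ be the natural graded $P$-linear surjection. Thus
$S\subseteq L$ and $\pi^{-1}(S)=\bigoplus_{n\ge0}I^{n+1}t^n$. A \emph{section}
is a graded $P$-linear map $\sigma:L\to R[t]$ of degree zero such that
$\pi\sigma$ is the identity.
\end{notation}

\begin{discussion}
\label{disc:sally}
When $h=0$, the constructions below are those
of~\cite[Sections~2 and~3]{Kum26}.

For $j\ge0$ let $L^{[j]}=\bigoplus_nQ^{n-j}/Q^nI$, where $Q^i=R$ for $i\le0$.
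These submodules exhaust $L$, and
\[
L^{[0]}\simeq(R/I)[T_1,\ldots,T_g],\qquad
L^{[j]}/L^{[j-1]}\simeq(R/Q)[T_1,\ldots,T_g](-j)\quad(j\ge1).
\]
Hence $L$ is a free $P$-module, with a homogeneous basis in non-negative
degrees. In particular, sections exist and $S$ is torsion-free over $P$. Each
$S_n$ is finite over $D$ and $S_n=P_1S_{n-1}$ for $n\gg0$, so $S$ is finitely
generated. If $z_1,\ldots,z_h$ generate a reduction of $\frakm/Q$, then
$\rank_DS_n=e^{(h)}(S_n)$, and~\eqref{eq:limit} shows that
\begin{equation}
\label{eq:rank}
\rank_PS=\rho(I).
\end{equation}
This applies, in particular, when $h=0$.

Let $s=\rank_PS$. An element $a\in I$ and a section $\sigma$ define a
$P$-linear map of degree one,
\[
\delta:S\to S,\qquad \delta(u)=\pi(at\,\sigma(u)).
\]
Write
\[
\det(Z-\delta)=\sum_{j=0}^sc_jZ^{s-j},\qquad c_0=1,
\]
for its characteristic polynomial on $S\otimes_P\Frac P$. We call the $c_j$
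the \emph{coefficients of the pair} $(a,\sigma)$. They lie in $P$, because $P$
is normal and $S$ is free at every prime of height one. Computing in a basis
of homogeneous elements, we see that $c_j\in P_j$.
\end{discussion}

We need the Cayley-Hamilton relation together with its remainder. Below,
$c_j(x)\in Q^j$ is the value of $c_j$ at $(x_1,\ldots,x_g)$.

\begin{lemma}
\label{lem:CH}
With notation as above, let $v\in I^2$, and define $v_i\in I^{i+2}$ by
$v_it^{i+1}=\sigma(\delta^i\pi(vt))$. Then:
\begin{enumerate}
\item \label{enum:iterates}
$a^iv-v_i\in(Q+aR)^iQI$ for every $i\ge0$.
\item \label{enum:remainder}
$\sum_{j=0}^sc_j(x)a^{s-j}v\in(Q+aR)^sQI$. In particular,
$a^sI^2\subseteq QI^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{enum:iterates}: Since $\pi\sigma$ is the identity, $v-v_0\in QI$ and
$av_i-v_{i+1}\in Q^{i+2}I$. Use induction on $i$.

\eqref{enum:remainder}: As $S$ is torsion-free, $\sum_jc_j\delta^{s-j}=0$ on
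$S$. Evaluate at $\pi(vt)$ and apply $\sigma$ to get
$\sum_jc_j(x)v_{s-j}=0$. Now use~\eqref{enum:iterates}.
\end{proof}

\section{A family of finite algebras}
\label{sec:algebra}

In this section $\Bbbk$ is a field and $s$ is a positive integer with $s!=0$ in
$\Bbbk$; thus $s\ge2$. Put $m=s+2$ and $\Omega=\{0,\ldots,s\}$. The letters
$a,b,c$ will denote elements of $\Omega$.

We define a polynomial ring $B$ over $\Bbbk$. Write $W$ for the free
$B$-module with basis $e_a$, $a\in\Omega$. The variables of $B$ are:
\begin{itemize}
\item $r_a$, for $a\in\Omega$;
\item $\gamma_{ij}$, for $1\le i<j\le m$;
\item the coordinates of generic elements
$\omega_{ab}=\omega_{ba}\in\bigwedge^2W$, for $a,b\in\Omega$;
\item the coordinates of generic elements
$\zeta_0,\ldots,\zeta_m\in\bigwedge^2W$.
\end{itemize}
Consider the Koszul differentials
\[
\textstyle\bigwedge^2W\xrightarrow{\ \kappa\ }W\xrightarrow{\ \psi\ }B,
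\qquad\kappa(e_a\wedge e_b)=r_be_a-r_ae_b,\qquad\psi(e_a)=r_a .
\]
Give $W$ the commutative $B$-bilinear product $e_ae_b=\kappa(\omega_{ab})$. Let
$\overline W$ be the quotient of $W$ by the smallest submodule that contains
all the elements $(uv)w-u(vw)$ and is closed under multiplication by $W$. Then
$\overline W$ is a commutative associative algebra, not required to have a
unit. All products lie in $\ker\psi$, so $\psi$ is defined on $\overline W$.

Let $N$ be the free $B$-module with basis $n_0,\ldots,n_m$. Put
$n_in_j=n_jn_i=\gamma_{ij}n_0$ for $1\le i<j\le m$, and let every other product
of basis elements be zero. This product is associative, since all triple
products vanish. Finally, let
\[
C=B\oplus N\oplus\overline W,\qquad\text{with }N\cdot\overline W=0 .
\]
This is a finite commutative $B$-algebra. Put
\[
y_i=n_i+\kappa(\zeta_i)\quad(0\le i\le m),\qquad U=B+\sum_{i=0}^mBy_i,
\]
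and write $U^j$ for the $B$-span of the products of $j$ elements of $U$.

\begin{proposition}
\label{prop:algebra}
With notation as above:
\begin{enumerate}
\item \label{enum:functional}
$C=U+\sum_{a\in\Omega}Be_a$, and there is a $B$-linear map $\psi:C\to B$ with
$\psi(e_a)=r_a$ whose kernel is a subalgebra containing $U$.
\item \label{enum:norelation}
$y_1\cdots y_m\notin U^{m-1}$.
\item \label{enum:completion}
Both assertions remain true after base change to the completion of $B$ at the
ideal of the variables.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{enum:functional}: The first assertion is clear. Extend $\psi$ by zero on
$B\oplus N$. Its kernel contains $1$ and the $y_i$, and it is closed under
multiplication since $\psi$ kills every product in $\overline W$.

\eqref{enum:norelation}: We may assume that $\Bbbk$ is algebraically closed.
The algebra $C$ is bigraded as follows:
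\[
\begin{array}{c|c|c|c}
r_a,\ \text{coordinates of }\omega_{ab} & e_a &
\text{coordinates of }\zeta_i & \gamma_{ij},\ n_i,\ y_i\\ \hline
(0,2)&(0,4)&(1,-6)&(1,0)
\end{array}
\]
Suppose that $y_1\cdots y_m\in U^{m-1}$. Then there is a polynomial
$\Phi\in B[Y_0,\ldots,Y_m]$ of bidegree $(m,0)$ such that
\begin{equation}
\label{eq:Phi}
\Phi(y_0,\ldots,y_m)=0,\qquad
\Phi=Y_1\cdots Y_m+(\text{terms of degree less than $m$ in the }Y_i).
\end{equation}
Reducing modulo the ideal $\overline W$, we see that $\Phi$ lies in the kernel
$J$ of the map $B[Y]\to B\oplus N$, $Y_i\mapsto n_i$. This kernel is generated
by the quadrics
\begin{equation}
\label{eq:quadrics}
q_{ij}=Y_iY_j-\gamma_{ij}Y_0\ \ (1\le i<j\le m),\qquad
Y_i^2\ \ (0\le i\le m),\qquad Y_0Y_i\ \ (1\le i\le m).
\end{equation}
Indeed, the quotient by them is spanned by $1,Y_0,\ldots,Y_m$, and these map to
a basis of $B\oplus N$.

\smallskip
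\emph{Step 1: a specialization with $s$ points.}
Fix $a\ne b$ in $\Omega$. Put $\Gamma=(\Omega\smallsetminus\{a,b\})\cup\{*\}$, a
set of $s$ elements. With $c$ ranging over $\Omega\smallsetminus\{a,b\}$ and $l$
over $\{0,\ldots,m\}$, form the polynomial rings
\[
K=\Bbbk[\alpha,\beta,\varphi,\varphi',\tau_c,\tau'_c],\qquad
G=K[\gamma_{ij},\xi_{c,l},\xi'_{c,l},\xi_{*,l}].
\]
Define $\theta:B\to G$ by $\gamma_{ij}\mapsto\gamma_{ij}$ and
\begin{gather*}
r_a\mapsto\alpha,\qquad r_b\mapsto\beta,\qquad r_c\mapsto0,\qquad
\omega_{cc}\mapsto e_c\wedge(\tau_ce_a+\tau'_ce_b),\\
\omega_{aa}\mapsto\varphi^2\,e_a\wedge e_b,\qquad
\omega_{ab}\mapsto\varphi\varphi'\,e_a\wedge e_b,\qquad
\omega_{bb}\mapsto\varphi'^2\,e_a\wedge e_b,\\
\zeta_l\mapsto\xi_{*,l}\,e_a\wedge e_b+
\sum_ce_c\wedge(\xi_{c,l}e_a+\xi'_{c,l}e_b);
\end{gather*}
the remaining $\omega$'s go to zero. Give $\alpha,\beta,\tau_c,\tau'_c$ bidegree
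$(0,2)$, give $\varphi,\varphi'$ bidegree $(0,1)$, and give the variables
$\xi,\xi'$ bidegree $(1,-6)$. Then $\theta$ is bigraded. Put
\[
t_c=\alpha\tau_c+\beta\tau'_c,\qquad t_*=(\beta\varphi-\alpha\varphi')^2 .
\]
These $s$ elements of $K$ are pairwise coprime.

Let $w=\beta e_a-\alpha e_b$, and let $\ell$ be the linear form on
$Ge_a\oplus Ge_b$ with $\ell(e_a)=\varphi$ and $\ell(e_b)=\varphi'$. The product
on $W\otimes_BG$ is given by
\[
e_c^2=t_ce_c,\qquad uv=\ell(u)\ell(v)w\quad\text{for }u,v\in Ge_a\oplus Ge_b,
\]
the other products of basis elements being zero. Let $\chi_c$ be the linear
form that sends $e_c$ to $t_c$ and the other basis elements to zero. Let
$\chi_*$ be the linear form that equals $\ell(w)\ell$ on $Ge_a\oplus Ge_b$ and
kills the $e_c$. These forms are multiplicative. Hence they extend, by $\theta$
on $B$ and by zero on $N$, to ring maps $C\to G$. The images of $y_l$ under
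these maps are
\[
P_{c,l}=t_c(\alpha\xi_{c,l}+\beta\xi'_{c,l})\qquad\text{and}\qquad
P_{*,l}=t_*\xi_{*,l} .
\]
Therefore $\theta(\Phi)$ lies in the ideal
$\frakp_c=(Y_l-P_{c,l}:0\le l\le m)$ for every $c\in\Gamma$.

Now work in the polynomial ring over $\Frac K$ in the variables
$Y,\gamma,\xi,\xi'$. In it, $\theta(\Phi)$ is a form of degree $m$. The linear
forms $Y_l$, $\gamma_{ij}$ and $Y_l-P_{c,l}$ ($c\in\Gamma$) are linearly
independent. So, after a change of coordinates, $J$ and the $s$ ideals
$\frakp_c$ are generated in pairwise disjoint sets of variables, and their
intersection equals their product. This product is generated in degree
$s+2=m$. Consequently
\begin{equation}
\label{eq:expansion}
\theta(\Phi)=\sum_{q,f}\lambda(q,f)\;q\prod_{c\in\Gamma}
\bigl(Y_{f(c)}-P_{c,f(c)}\bigr),\qquad\lambda(q,f)\in\Frac K,
\end{equation}
where $q$ runs over the quadrics~\eqref{eq:quadrics} and $f$ over the maps
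$\Gamma\to\{0,\ldots,m\}$. Put $H_{ij}=\{1,\ldots,m\}\smallsetminus\{i,j\}$, a
set of $s$ elements. Comparing the coefficients of $Y_1\cdots Y_m$
in~\eqref{eq:Phi} and~\eqref{eq:expansion} gives
\begin{equation}
\label{eq:mass}
\sum_{i<j}\ \sum_{f:\Gamma\to H_{ij}\text{ bijective}}\lambda(q_{ij},f)=1 .
\end{equation}

\smallskip
\emph{Step 2: every $\lambda(q_{ij},f)$ lies in $\Bbbk$.}
Fix $c_0\in\Gamma$, and let $e$ be the cardinality of
$\Gamma\smallsetminus\{c_0,*\}$. The monomial
\[
\gamma_{ij}Y_0\,Y_{f(c_0)}\prod_{c\in\Gamma\smallsetminus\{c_0\}}\xi_{c,f(c)}
\]
occurs only in the summand of~\eqref{eq:expansion} indexed by $(q_{ij},f)$. Its
coefficient, which lies in $K$, is
\begin{equation}
\label{eq:coefficient}
\pm\lambda(q_{ij},f)\,\alpha^e\prod_{c\ne c_0}t_c .
\end{equation}
Replacing $\xi$ by $\xi'$ for all $c\ne*$, we get the same statement with
$\beta^e$ in place of $\alpha^e$. As $\alpha$ and $\beta$ are coprime,
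$\lambda(q_{ij},f)\prod_{c\ne c_0}t_c\in K$. This holds for every $c_0$, and the
$t_c$ are pairwise coprime; hence $\lambda(q_{ij},f)\in K$. Since
$\theta(\Phi)$ has bidegree $(m,0)$, the coefficient~\eqref{eq:coefficient} has
bidegree $(0,6(s-1))$. So does $\alpha^e\prod_{c\ne c_0}t_c$. Thus
$\lambda(q_{ij},f)$ has bidegree $(0,0)$, and is a constant.

\smallskip
\emph{Step 3: permuting the points.}
For each $b\in\Omega$ take variables $u_{c,l}$, with $c\ne b$, and define
$\theta_b:B\to\Bbbk[\gamma_{ij},u_{c,l}]$ by $\gamma_{ij}\mapsto\gamma_{ij}$ and
\[
r_b\mapsto1,\qquad\omega_{cc}\mapsto e_c\wedge e_b\ \ (c\ne b),\qquad
\zeta_l\mapsto\sum_{c\ne b}u_{c,l}\,e_c\wedge e_b ;
\]
the remaining $r$'s and $\omega$'s go to zero. Fix $i<j$. Given a bijection
$g:\Omega\to H_{ij}\cup\{\infty\}$, let $b=g^{-1}(\infty)$, and let
$\nu(g)\in\Bbbk$ be $(-1)^{s+1}$ times the coefficient of
$\gamma_{ij}Y_0\prod_{c\ne b}u_{c,g(c)}$ in $\theta_b(\Phi)$.

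For $a\ne b$, both $\theta_b$ and $\theta_a$ factor through the map $\theta$ of
Step~1, by means of the following substitutions:
\[
\begin{array}{c|ccccccccc}
&\alpha&\beta&\varphi&\varphi'&\tau_c&\tau'_c&\xi_{c,l}&\xi'_{c,l}&\xi_{*,l}\\
\hline
\theta_b&0&1&1&0&0&1&0&u_{c,l}&u_{a,l}\\
\theta_a&1&0&0&\sqrt{-1}&1&0&u_{c,l}&0&-u_{b,l}
\end{array}
\]
Both send $P_{c,l}$ to $u_{c,l}$ for $c\ne*$. The first sends $P_{*,l}$ to
$u_{a,l}$, and the second sends it to $u_{b,l}$. By~\eqref{eq:expansion}, the
terms of $\theta(\Phi)$ that involve $\gamma_{ij}$ add up to
\[
-\gamma_{ij}Y_0\sum_f\lambda(q_{ij},f)\prod_{c\in\Gamma}
\bigl(Y_{f(c)}-P_{c,f(c)}\bigr),
\]
and by Step~2 the substitutions do not change the $\lambda(q_{ij},f)$.

Let $f:\Gamma\to H_{ij}$ be a bijection. Let $g$ and $g'$ agree with $f$ on
$\Omega\smallsetminus\{a,b\}$, and satisfy $g(a)=g'(b)=f(*)$ and
$g(b)=g'(a)=\infty$. We have just shown that
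\[
\nu(g)=\lambda(q_{ij},f)=\nu(g').
\]
Since $a$, $b$ and $f$ are arbitrary, $\nu$ is invariant under composition with
each transposition of $H_{ij}\cup\{\infty\}$ that moves $\infty$. These
transpositions generate the symmetric group, so $\nu$ is constant, say with
value $\nu_{ij}$. Now~\eqref{eq:mass} reads $s!\sum_{i<j}\nu_{ij}=1$, which is
impossible.

\eqref{enum:completion}: For~\eqref{enum:functional} use flatness. Assign the
degree $7i+j$ to the elements of bidegree $(i,j)$. Then every variable of $B$
has positive degree and $C/U^{m-1}$ is a finitely generated graded module. It
therefore embeds in its completion, which gives~\eqref{enum:norelation}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

We begin with a way of producing ideals from finite free algebras. Together
with Proposition~\ref{prop:algebra}, it yields the counterexamples. After that
we take up $\frakm$-primary ideals.

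\begin{lemma}
\label{lem:realize}
Let $D$ be a power series ring over $\Bbbk$, $F$ a non-zero finite free
commutative $D$-algebra, and $V$ a direct summand of the $D$-module $F$ that
contains $1$. Inside $F[[x]]$ put
\[
R=D+xF[[x]],\qquad I=xV+x^2F[[x]],\qquad Q=xR .
\]
Then:
\begin{enumerate}
\item \label{enum:ringprops}
$R$ is a complete Cohen-Macaulay local ring, $I$ is an ideal of height one,
$R/I$ is Cohen-Macaulay and $R/\sqrt I=D$.
\item \label{enum:invariants}
$Q$ is a reduction of $I$, $r_Q(I)=\min\{n:V^{n+1}=V^n\}$, and
$\rho(I)=\rank_D(D[V]/V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{enum:ringprops}: Write $F=D\oplus F'$, with $F'$ free. Then
$R=D[[x]]\oplus xF'[[x]]$ is finite and free over $D[[x]]$. The ideal
$\frakp=xF[[x]]$ satisfies $\frakp^2\subseteq xR$ and $R/\frakp=D$, so $R$ is
local. It is immediate that $I$ is an ideal with
$xR\subseteq I\subseteq\frakp$. Moreover $R/I\simeq D\oplus F/V$ is free over
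$D$.

\eqref{enum:invariants}: Since $1\in V$, we have $I^n=x^nV^n+x^{n+1}F[[x]]$ for
all $n\ge0$, where $V^0=D$. Therefore
\[
I^{n+1}/QI^n\simeq V^{n+1}/V^n\qquad\text{and}\qquad
I^{n+1}/Q^nI\simeq V^{n+1}/V .
\]
The ascending chain of the $V^n$ stabilizes at $D[V]$. As $R/\frakp=D$ is
regular, the multiplicity in~\eqref{eq:limit} is the rank over $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equimultiple}]
\eqref{enum:holds}: Pass to the setting of Notation~\ref{not:setup}, choosing
$z_1,\ldots,z_h$ to generate a reduction of $\frakm/Q$. Write $\rho=\rho(I)$.
By~\eqref{eq:rank} and Lemma~\ref{lem:CH}\eqref{enum:remainder},
$a^\rho I^2\subseteq QI^{\rho+1}$ for all $a\in I$. Since $\rho!$ is a unit, the
elements $a^\rho$ generate $I^\rho$. Hence $I^{\rho+2}=QI^{\rho+1}$.

\eqref{enum:fails}: Let $D$ be the completion of the ring $B$ of
Section~\ref{sec:algebra}, and keep the names $C$, $U$ and $\psi$ after base
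change to $D$. Map the polynomial ring $D[Y_0,\ldots,Y_m,X_a:a\in\Omega]$ onto
$C$ by $Y_i\mapsto y_i$ and $X_a\mapsto e_a$. For each variable choose a monic
polynomial over $D$ in that variable, of degree at least two, that lies in the
kernel. The quotient $F$ by these polynomials is a finite free $D$-algebra with
a surjection $\eta:F\to C$, and it has a basis containing $1$, the $Y_i$ and
the $X_a$.

By Proposition~\ref{prop:algebra}, the images of these basis elements generate
$C$ as a $D$-module. Subtracting suitable combinations of them from the other
basis elements, we may assume that the latter lie in $\ker\eta$. Let $V$ be the
span of all the basis elements except the $X_a$. Then
\[
1\in V,\qquad F=V\oplus\bigoplus_{a\in\Omega}DX_a,\qquad\eta(V)=U .
\]
Apply Lemma~\ref{lem:realize} to $F$ and $V$. The kernel of $\psi\eta$ is a
subalgebra of $F$ that contains $V$, and its rank is $\rank_DF-1$. Since $F/V$
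has rank $s+1$, we get
\[
\rho(I)=\rank_D(D[V]/V)\le s .
\]
On the other hand, $\eta(V^m)=U^m$ differs from $\eta(V^{m-1})=U^{m-1}$, by
Proposition~\ref{prop:algebra}\eqref{enum:norelation}
and~\eqref{enum:completion}. Hence $r_Q(I)\ge m=s+2$.
\end{proof}

For the next two results we are in the setting of Notation~\ref{not:setup} with
$h=0$. Thus $g=d$, $P=\Bbbk[T_1,\ldots,T_d]$ and $s:=\rank_PS=\rho(I)$.

\begin{lemma}
\label{lem:feedback}
Let $a\in I$ and $1\le j\le s$. If $a^jI\not\subseteq QI^j$, then there is a
section $\sigma$ such that the coefficient $c_j$ of $(a,\sigma)$ is non-zero.
\end{lemma}

\begin{proof}
Start with any section $\sigma$, and suppose that $c_j=0$. Choose $w\in I$ with
$a^jw\notin QI^j$, and put
\[
u=\pi(awt)\in S_1,\qquad
u_k=\sum_{i=0}^{k-1}c_i\delta^{k-1-i}(u)\in S_k\quad(1\le k\le s).
\]
By Lemma~\ref{lem:CH}\eqref{enum:iterates}, the image of $u_j$ in
$I^{j+1}/QI^j$ is the class of $a^jw$. So $u_j\ne0$.

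The module $L$ has a homogeneous basis in non-negative degrees. Take a
coordinate function that does not vanish on $u_j$, and multiply it by a power
of $T_1$ so as to get a $P$-linear map $\phi:L\to P$ of degree zero with
$\phi(u_j)\ne0$. Since $w\in\ker\pi$, the map $l\mapsto\sigma(l)+\phi(l)w$ is
again a section. The corresponding endomorphism of $S$ is
$l\mapsto\delta(l)+\phi(l)u$. It differs from $\delta$ by a map of rank one, so
its characteristic polynomial is
\[
\det(Z-\delta)-\phi\bigl(\adj(Z-\delta)\,u\bigr)
=\det(Z-\delta)-\sum_{k=1}^s\phi(u_k)Z^{s-k}.
\]
The coefficient of $Z^{s-j}$ is $-\phi(u_j)$, which is non-zero.
\end{proof}

The next proposition is where the reduction is moved.

\begin{proposition}
\label{prop:deform}
Let $a,b\in I$ and $1\le j\le s$. Suppose that the coefficient $c_j$ of
$(a,\sigma)$ is non-zero for some section $\sigma$. Then
\[
a^{s-j}b^jI^2\subseteq\frakb:=QI^{s+1}+\sum_{i=0}^{j-1}a^{s-i}b^iI^2 .
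\]
\end{proposition}

\begin{proof}
Choose $\lambda=(\lambda_1,\ldots,\lambda_d)\in\Bbbk^d$ with
$c_j(\lambda)\ne0$. Put
\[
R'=R[[\varepsilon]],\qquad I'=IR',\qquad x'_i=x_i+\varepsilon\lambda_ib,\qquad
Q'=(x'_1,\ldots,x'_d).
\]
For $r=r_Q(I)$ we have
$I'^{\,r+1}=QI'^{\,r}\subseteq Q'I'^{\,r}+\varepsilon I'^{\,r+1}$. By Nakayama's
lemma, $Q'$ is a reduction of $I'$. The elements
$x'_1,\ldots,x'_d,\varepsilon$ form a system of parameters of $R'$, and
$R'/I'=(R/I)[[\varepsilon]]$ is Cohen-Macaulay. So Notation~\ref{not:setup}
applies to $R'$, with $h=1$ and $z_1=\varepsilon$. We mark the resulting objects
with a prime.

Clearly $P'/\varepsilon P'=P$ and $L'/\varepsilon L'=L$. Since $\varepsilon$ is
a non-zero-divisor on $L'/S'=\bigoplus_nR'/I'^{\,n+1}$, we also have
$S'/\varepsilon S'=S$. The map $\ker\pi'\to\ker\pi$ is surjective. Hence every
homogeneous element $l'$ of $L'$, with image $l$ in $L$, has a homogeneous
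preimage in $R'[t]$ that reduces to $\sigma(l)$. Choosing such preimages for a
basis of $L'$, we obtain a section $\sigma'$ that reduces to $\sigma$ modulo
$\varepsilon$. The endomorphism $\delta'$ of $S'$ defined by $(a,\sigma')$ then
reduces to $\delta$.

The localization of $P'$ at $\varepsilon P'$ is a discrete valuation ring with
residue field $\Frac P$, and $S'$ becomes free over it. It follows that $S'$
has rank $s$, and that the coefficients $c'_i$ of $(a,\sigma')$ reduce to the
$c_i$ modulo $\varepsilon$.

Let $v\in I^2$. Lemma~\ref{lem:CH}\eqref{enum:remainder}, applied in $R'$, gives
\begin{equation}
\label{eq:deformed}
\sum_{i=0}^sc'_i(x')a^{s-i}v\ \in\ \sum_{n=1}^{s+1}a^{s+1-n}Q'^{\,n}I' .
\end{equation}
We read this modulo $\frakb R'+\varepsilon^{j+1}R'$. For $1\le n\le s+1$,
\[
a^{s+1-n}Q'^{\,n}I'\ \subseteq\
QI^{s+1}R'+\varepsilon^n\,a^{s-(n-1)}b^{n-1}\,(bI)R' .
\]
The last summand lies in $\frakb R'$ if $n\le j$, because $bI\subseteq I^2$, and
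it lies in $\varepsilon^{j+1}R'$ if $n>j$. So the right side
of~\eqref{eq:deformed} vanishes. Since $c'_i$ is a form of degree $i$,
\[
c'_i(x')a^{s-i}v\equiv\varepsilon^ic'_i(\lambda)\,a^{s-i}b^iv
\pmod{QI^{s+1}R'},\qquad c'_i(\lambda)\in\Bbbk[[\varepsilon]] .
\]
Thus the terms with $i<j$ on the left side lie in $\frakb R'$, and those with
$i>j$ lie in $\frakb R'+\varepsilon^{j+1}R'$. What remains is
\[
\varepsilon^jc_j(\lambda)\,a^{s-j}b^jv\in\frakb R'+\varepsilon^{j+1}R' .
\]
Take the coefficient of $\varepsilon^j$ and divide by $c_j(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
We may work in the setting of the last two results. We show by induction on
$j$, for $0\le j\le s$, that
\begin{equation}
\label{eq:induction}
a^{s-j}b^jI^2\subseteq QI^{s+1}\quad\text{for all }a,b\in I .
\end{equation}
The case $j=0$ is Lemma~\ref{lem:CH}\eqref{enum:remainder}. Let $j\ge1$. If
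$b^jI\subseteq QI^j$ for every $b\in I$, then~\eqref{eq:induction} is clear. So
assume the contrary.

Whether $a^jI\subseteq QI^j$ depends only on the class of $a$ in the
finite-dimensional $\Bbbk$-vector space $I/Q$, and is a Zariski-closed condition
on that class. By our assumption, it fails on a non-empty open subset of $I/Q$.
Fix $b\in I$. For $a$ in this open subset, Lemma~\ref{lem:feedback},
Proposition~\ref{prop:deform} and the induction hypothesis give
$a^{s-j}b^jI^2\subseteq QI^{s+1}$. This inclusion is also a Zariski-closed
condition on the class of $a$. Since $\Bbbk$ is infinite, it holds for every
$a\in I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rossi}]
Write $\rho=\rho(I)$. If $\rho=0$, then $I^2=QI$ by Theorem~\ref{thm:binary}; so
let $\rho\ge1$.

\eqref{enum:twogens}: Let $A=R[It]/(\frakm,Qt)$. This is a standard graded
$\Bbbk$-algebra with $\dim_\Bbbk A_i=\mu(I^i/QI^{i-1})$ for $i\ge1$, and we must
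show that $A_{\rho+2}=0$. If not, a non-zero linear form on $A_{\rho+2}$ defines
a graded Artinian Gorenstein quotient $\bar A$ of $A$ with socle degree
$\rho+2$. Its Hilbert function satisfies $h_i=h_{\rho+2-i}$ and $h_j\le2$.

We claim that $h_1\le2$. This is clear if $j=1$. If $j\ge2$, then $h_j\le j$, so
Macaulay's theorem~\cite[Theorem~4.2.10]{BH} gives $h_{i+1}\le h_i$ for all
$i\ge j$. Hence $h_1=h_{\rho+1}\le2$. Thus $\bar A$ is generated by the images
of $at$ and $bt$ for some $a,b\in I$. Theorem~\ref{thm:binary} now gives
$\bar A_{\rho+2}=0$, a contradiction.

\eqref{enum:deviation}: Since $\mu(I/Q)=\mu(I)-d$, this
is~\eqref{enum:twogens} with $j=1$.

\eqref{enum:maximal}: We have $\length_R(R/Q\frakm)=e(R)+d$. Therefore
$\length_R(\frakm^2/Q\frakm)=e(R)+d-1-\mu(\frakm)\le2$,
and~\eqref{enum:twogens} applies with $j=2$.

\eqref{enum:twop}: Write $\rho=i+j$ with $0\le i,j\le p-1$. The ideals $I^i$ and
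$I^j$ are generated by $i$th and $j$th powers respectively. So $I^\rho$ is
generated by the products $a^ib^j$ with $a,b\in I$, and
Theorem~\ref{thm:binary} gives $I^{\rho+2}=QI^{\rho+1}$.
\end{proof}

\section{Further remarks}
\label{sec:further}

We end with two examples showing that Theorem~\ref{thm:binary} cannot be
improved in the obvious ways, and with a remark on the cases that it leaves
open.

\begin{example}
The exponent in Theorem~\ref{thm:binary} is the least possible. In
Lemma~\ref{lem:realize} take $D=\Bbbk$, $F=\Bbbk[y]/(y^{s+2})$ and
$V=\Bbbk+\Bbbk y$, with $s\ge1$. Then $I$ is $\frakm$-primary, $\rho(I)=s$ and
$r_Q(I)=s+1$. The element $a=xy$ satisfies $a^{s+1}\notin QI^s$, so
$a^{s-1}I^2\not\subseteq QI^s$.
\end{example}

\begin{example}
Theorem~\ref{thm:binary} is false for equimultiple ideals with Cohen-Macaulay
quotient, although~\eqref{eq:kumashiro} holds for them by Lemma~\ref{lem:CH}.
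Take $p=s=2$ in Theorem~\ref{thm:equimultiple}\eqref{enum:fails}. Then
$\rho(I)=2$ and $I^4\ne QI^3$, so $abI^2\not\subseteq QI^3$ for some $a,b\in I$.
The proof breaks down in the last line of Proposition~\ref{prop:deform}: when
$h>0$, the non-zero element $c_j(\lambda)$ of $D$ need not be a unit.
\end{example}

\begin{remark}
\label{rmk:open}
By Corollary~\ref{cor:rossi}, an $\frakm$-primary counterexample to Rossi's
conjecture in a ring of characteristic $p$ must have $\rho=\rho(I)\ge2p-1$ and
$\mu(I^j/QI^{j-1})\ge3$ for all $1\le j\le\rho+1$. We do not know whether one
exists. Theorem~\ref{thm:binary} does limit its reduction number. Let
$n=\mu(I)-d\ge2$. A monomial of degree greater than $n(\rho-1)/2$ in $n$
generators of $I$ modulo $Q$ has two exponents whose sum is at least $\rho$.
Hence, in every characteristic and for $\rho\ge1$,
\[
r_Q(I)\le\left\lfloor\frac{n(\rho-1)}{2}\right\rfloor+2 .
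\]
\end{remark}

\end{document}
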